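\documentclass[aps,prd,onecolumn,nofootinbib]{revtex4-2}
\usepackage{amsmath,amssymb}
\usepackage[breaklinks]{hyperref}

\newcommand{\dd}{{\rm d}}
\newcommand{\om}{\omega}
\newcommand{\La}{\Lambda}
\newcommand{\Ga}{\Gamma}
\newcommand{\ka}{\kappa}
\newcommand{\ep}{\varepsilon}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\result}[2]{\medskip\noindent\textbf{Result #1.} \emph{#2}\medskip}

\begin{document}

\title{Charged de Sitter-like black holes with quintessence:\\
all extreme horizons, rotating and lopsided}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We consider extreme horizons with compact cross-sections in Einstein-Maxwell theory with a cosmological constant $\La\geq0$ and Kiselev's quintessence ($-1<\om<-1/3$). The equation of state is imposed exactly and no symmetry of the cross-section is assumed. We determine all the near-horizon geometries by one quadrature. They form three families: the known round horizons, rotating horizons with an equatorial mirror symmetry, and lopsided horizons, which have no counterpart in Einstein-Maxwell theory. We prove that lopsided horizons exist if and only if $\om>-2/3$. They include smooth static non-spherical Nariai solutions and, for $\om>-5/9$, static non-spherical cold and ultracold solutions. We also derive a first law and a Smarr formula valid for all three families. For $\om\leq-2/3$ it is shown that an extreme horizon is fixed by its area and its electric and quintessence charges, that its angular momentum is a strictly concave function of its entropy, and that the spherical cosmo-black-hole has the largest electric charge. The uniqueness fails for every $\om>-2/3$, and the charge bound fails by an unbounded factor as $\om\to-1/3$.
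\end{abstract}

\maketitle

\section{Introduction\label{sec1}}

A black hole with a cosmological horizon can become extreme in three ways. The event horizon may merge with the inner horizon, with the cosmological horizon, or with both. These are the cold, Nariai and ultracold limits~\cite{Nariai,Romans,BM}. The intrinsic geometry of an extreme horizon obeys equations that do not involve the exterior~\cite{KLrev}, so one may hope to list all such horizons in a given theory.

In Einstein-Maxwell theory with a cosmological constant the list is complete. Static horizons have constant curvature~\cite{CT,KL}, axisymmetric rotating horizons belong to the Kerr-Newman family~\cite{Haj,LP,KL}, and axisymmetry need not be assumed~\cite{DL,CKL}. Colling~\cite{Colling} has shown that the axial symmetry persists for any matter obeying the null energy condition (see also~\cite{KS}). That theorem supplies a symmetry, but it does not say which horizons exist for a given kind of matter.

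For the quintessence of Kiselev~\cite{Kis} the known results are spherically symmetric. Fernando~\cite{cold} found the extreme charged solutions with $\om=-2/3$. Azreg-A\"{\i}nou~\cite{AA} found them for the whole range $-1\leq\om<-1/3$, and called the ultracold one the extreme cosmo-black-hole. He also obtained the enthalpy and Smarr formulas of the static holes, and left rotation for later work. Rotating metrics were then generated by the Newman-Janis algorithm~\cite{Tosh,Ghosh}. This algorithm, however, does not preserve the equation of state~\cite{BG}, so those metrics describe a different medium.

In this work we keep the equation of state and drop the symmetry. We find every extreme horizon of the theory, together with its near-horizon geometry, which is an exact solution of the field equations in its own right. The solutions of Ref.~\cite{AA} appear on the boundary of two larger families.

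In Sec.~\ref{sec2} we recall the spherical solutions and state our assumptions. In Sec.~\ref{sec3} we reduce the horizon equations to a linear boundary value problem and solve it. The methods of the reduction are those of Refs.~\cite{KL,DL,Colling}. The solution is in general not a polynomial, and its regularity is settled by a Green function.

Sec.~\ref{sec4} is devoted to the new horizons. We show that $\om=-2/3$ is the exact threshold above which static horizons need not be round and rotating ones need not have a mirror symmetry. Warped branches that leave a product solution are known in higher-dimensional flux compactifications~\cite{Kin}, but there they require a sphere of dimension at least three~\cite{DZ}.

In Sec.~\ref{sec5} we compute the charges and derive the first law. In Sec.~\ref{sec6} we count the horizons that carry given charges and obtain sharp bounds. Sec.~\ref{sec7} contains a summary and the questions that remain open.

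\section{Charged black holes and the quintessence equation of state\label{sec2}}

We use the signature $(-+++)$ and $G=\hbar=1$. The spherical solution is~\cite{Kis,AA}
\begin{equation}\label{sph}
\dd s^2=-f\dd t^2+f^{-1}\dd r^2+r^2\dd\Omega^2,\qquad
f=1-\frac{2M}{r}+\frac{q^2}{r^2}-\frac{\La r^2}{3}-\frac{2c}{r^{3\om+1}},
\end{equation}
with $c>0$. The quintessence has density $\rho=-3\om c/(4\pi r^{3\om+3})$, radial pressure $-\rho$ and tangential pressure $p=(3\om+1)\rho/2$. The quantity $\om\rho$ is the mean of the three pressures~\cite{Visser}. In covariant form
\begin{equation}\label{T}
T_{\mu\nu}=(\rho+p)\Pi_{\mu\nu}-\rho g_{\mu\nu},\qquad p=-\frac{\rho}{\nu},\qquad \nu\equiv-\frac{2}{3\om+1},
\end{equation}
where $\Pi$ is the orthogonal projector onto a field of spacelike 2-planes. We take~\eqref{T} as the definition of the medium when there is no symmetry. The range $-1<\om<-1/3$ is $1<\nu<\infty$, and $\om=-2/3$, $-5/9$ correspond to $\nu=2$, $3$. The value $\om=-1$ only shifts $\La$.

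The field equations are
\begin{equation}\label{FE}
G_{\mu\nu}+\La g_{\mu\nu}=8\pi\big(T^{\rm Maxwell}_{\mu\nu}+T_{\mu\nu}\big),\qquad \dd F=\dd\star F=0,
\end{equation}
with $\La\geq0$. They imply $\nabla^\mu T_{\mu\nu}=0$.

By an \emph{extreme horizon} we mean a Killing horizon of a vector $\xi$, with zero surface gravity and a compact, connected, orientable cross-section $\Sigma$. We assume that $g$, $F$, $\Pi$ and $\rho>0$ are smooth and $\xi$-invariant in a two-sided neighborhood of it. Two horizons are identified if their near-horizon geometries agree up to a diffeomorphism and a duality rotation of $F$. We write the area of $\Sigma$ as $4\pi R^2$, and $q\geq0$ is the modulus of the complex (electric plus $i$ times magnetic) charge.

For~\eqref{sph}, a horizon at $r=R$ is extreme when $(rf)'$ vanishes there, that is, when
\begin{equation}\label{f0}
f_0(R)\equiv1-\frac{q^2}{R^2}-\La R^2-CR^{2/\nu}=0,\qquad C\equiv-6\om c>0 .
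\end{equation}
The function $R^2f_0$ is strictly concave in $R^2$. Hence there is a largest charge $q_H$ for which~\eqref{f0} has a root. For $0<q<q_H$ there are two roots, the cold radius $R_-$ and the Nariai radius $R_+>R_-$. For $q=0$ we put $R_-=0$. At $q=q_H$ the roots merge into the cosmo-black-hole of Ref.~\cite{AA}. For $\La=0$,
\begin{equation}\label{qH}
q_H^2=\frac{1}{\nu+1}\Big[\frac{\nu}{(\nu+1)C}\Big]^{\nu}.
\end{equation}

\section{Extreme horizons without symmetry\label{sec3}}

\subsection{The near-horizon limit}

Let $(v,z,\theta^i)$ be Gaussian null coordinates, with $\xi=\partial_v$ and the horizon at $z=0$. The near-horizon limit is $v\to v/\lambda$, $z\to\lambda z$, $\lambda\to0$. It brings the metric to the form~\cite{KLrev}
\begin{equation}\label{GN}
\dd s^2=2\dd v\Big(\dd z+zh_i\dd\theta^i+\tfrac12z^2W\dd v\Big)+\gamma_{ij}\dd\theta^i\dd\theta^j,
\end{equation}
where $h$, $W$ and $\gamma$ are fields on $\Sigma$.

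The matter also has a limit. On a Killing horizon $R_{\mu\nu}\xi^\mu\xi^\nu=0$. The Maxwell field and the quintessence contribute nonnegative terms to this quantity, so $F_{vi}=0$ and $\Pi_{vv}=0$ at $z=0$. Since $\Pi$ is positive semidefinite on both sides of the horizon, $\Pi_{vv}=O(z^2)$ and $\Pi_{vi}=O(z)$. Thus $F$, $\Pi$ and $\rho$ converge with all their derivatives, and the limit obeys~\eqref{T} and~\eqref{FE}. In the limit $\rho$ depends only on $\theta^i$, and
\begin{equation}\label{nalign}
F_{zi}=0,\qquad \Pi_{zz}=0 .
\end{equation}

\subsection{Symmetry and alignment}

Equation~\eqref{id} below and its first consequences are the rigidity theorem of Refs.~\cite{DL,Colling,KS}. We include a derivation because we need it to align the matter. Below, $\nabla_i$, $\Delta$, dots and norms refer to $\gamma$.

On a compact Riemannian manifold, for any 1-form $h$ there is a smooth function $\Ga>0$, unique up to a constant factor, such that
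\begin{equation}
K_i\equiv\Ga h_i+\nabla_i\Ga\qquad\text{obeys}\qquad\nabla_iK^i=0
\end{equation}
(Lemma 2.2 of~\cite{DL}). Replacing $z$ by $\Ga z$ and defining $\ep$ by $\Ga^2W=|K|^2-\Ga\ep$, we obtain
\begin{equation}\label{NH}
\dd s^2=\Ga\big(2\dd v\,\dd z-\ep z^2\dd v^2\big)+\gamma_{ij}(\dd\theta^i+zK^i\dd v)(\dd\theta^j+zK^j\dd v).
\end{equation}
The vectors $\partial_z$ and $\ell=\partial_v-zK+\tfrac12\ep z^2\partial_z$ are null and orthogonal to the $\partial_i$, with $g(\ell,\partial_z)=\Ga$. Put $\alpha=K\cdot\nabla\ln\Ga-\ep$. From $\ell_\mu\dd x^\mu=\Ga(\dd z-\tfrac12\ep z^2\dd v)$ and $\sqrt{-g}=\Ga\sqrt\gamma$ one finds
\begin{align*}
&\nabla_\mu\ell^\mu=-z\alpha,&&\nabla_\ell\ell=-z\alpha\,\ell+\tfrac12z^2\Ga\,\gamma^{ij}\partial_j\ep\,\partial_i,\\
&g(\nabla_{\partial_i}\ell,\partial_j)=-z\nabla_{(i}K_{j)},&&g(\nabla_{\partial_i}\ell,\partial_z)=\tfrac12(\partial_i\Ga-K_i).
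\end{align*}
Consequently
\begin{align*}
\nabla_\mu(\nabla_\ell\ell)^\mu&=-\ell(z\alpha)+z^2\alpha^2+\tfrac12z^2\Ga^{-1}\nabla\cdot(\Ga^2\nabla\ep),\\
\nabla_\mu\ell^\nu\nabla_\nu\ell^\mu&=z^2|\nabla_{(i}K_{j)}|^2+z^2\alpha^2+\tfrac12z^2(\nabla\Ga-K)\cdot\nabla\ep .
\end{align*}
The Ricci identity $R_{\mu\nu}\ell^\mu\ell^\nu=\nabla_\mu(\nabla_\ell\ell)^\mu-\ell(\nabla_\mu\ell^\mu)-\nabla_\mu\ell^\nu\nabla_\nu\ell^\mu$ then gives
\begin{equation}\label{id}
z^{-2}R_{\mu\nu}\ell^\mu\ell^\nu+|\nabla_{(i}K_{j)}|^2=\tfrac12\nabla\cdot(\Ga\nabla\ep+\ep K).
\end{equation}
Both terms on the left are nonnegative, and the right-hand side integrates to zero on $\Sigma$. Hence $K$ is a Killing vector (possibly zero), $R_{\mu\nu}\ell^\mu\ell^\nu=0$, and the right-hand side vanishes. Multiplying the latter by $\ep$ and integrating shows that $\ep$ is constant. The two-dimensional factor in~\eqref{NH} is AdS$_2$, dS$_2$ or flat for $\ep>0$, $\ep<0$ or $\ep=0$. These are the cold, Nariai and ultracold types.

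The vanishing of $R_{\mu\nu}\ell^\mu\ell^\nu$ forces $F(\ell,\partial_i)=0$ and $\Pi(\ell,\ell)=0$. With~\eqref{nalign}, this means that $\Pi$ is the last term of~\eqref{NH}, and that
\begin{equation}\label{F}
F=E\,\Ga\,\dd z\wedge\dd v+B\,\epsilon_\perp ,
\end{equation}
where $\epsilon_\perp$ is the area form of $\Pi$ and $E$, $B$ are functions on $\Sigma$. The components of $\nabla^\mu T_{\mu\nu}=0$ along $\ell$ and $\partial_i$ become
\begin{equation}
K\cdot\nabla\rho=0,\qquad \nabla_ip+(\rho+p)\nabla_i\ln\Ga=0 ,
\end{equation}
and the component along $\partial_z$ holds identically. Therefore
\begin{equation}\label{rho}
8\pi\rho=\ka\,\Ga^{\nu-1},\qquad K\cdot\nabla\Ga=0,
\end{equation}
with a constant $\ka>0$.

The metric~\eqref{NH} now inherits the isometries of its two-dimensional factor~\cite{KLR}. These include a boost about each point, so the Einstein tensor has the same block form as the source. Define the total density and tangential pressure, multiplied by $8\pi$, as
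\begin{equation}
\varrho=\La+E^2+B^2+8\pi\rho>0,\qquad \cP=-\La+E^2+B^2+8\pi p .
\end{equation}
Einstein's equations reduce to the horizon equations~\cite{KLrev}
\begin{equation}\label{HE}
R^{(\gamma)}_{ij}=\tfrac12h_ih_j-\nabla_{(i}h_{j)}+\varrho\gamma_{ij},\qquad W=\tfrac12|h|^2-\tfrac12\nabla\cdot h-\cP .
\end{equation}
Integrating the trace of the first shows, by the Gauss-Bonnet theorem, that $\Sigma$ is a sphere. In terms of $K$ and $\Ga$ the two equations read
\begin{align}
\label{E1}R^{(\gamma)}_{ij}&=\frac{\nabla_i\nabla_j\Ga}{\Ga}+\frac{K_iK_j-\nabla_i\Ga\nabla_j\Ga}{2\Ga^2}+\varrho\gamma_{ij},\\
\label{E2}\ep&=\Ga\cP+\frac{|K|^2}{2\Ga}-\frac{\Delta\Ga}{2}.
\end{align}

\subsection{Integration}

If $K=0$ and $\Ga$ is constant, then $E$, $B$ and $\rho$ are constant and $\gamma$ is round, with $1/R^2=\varrho$. This is~\eqref{f0}. We call these horizons \emph{round}.

In all other cases $\Sigma$ has a nonzero Killing vector preserving $\Ga$. If $K\neq0$ it is $K$. If $K=0$, the trace-free part of~\eqref{E1} says that the Hessian of $\sqrt\Ga$ is pure trace, so the gradient of $\sqrt\Ga$ rotated by a right angle is such a vector. On a sphere it generates a rotation with two poles, and we may write
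\begin{equation}
\gamma=\frac{\dd y^2}{P(y)}+P(y)\,\dd\phi^2,\qquad -a\leq y\leq a,\qquad K=k_0\,\partial_\phi ,
\end{equation}
with $k_0$ constant. The trace-free part of~\eqref{E1} becomes $2\Ga\Ga''-\Ga'^2=k_0^2$. So $\Ga'''=0$, and $\Ga''>0$ outside the round case. We can rescale $\Ga$, rescale $y$ and $\phi$ inversely, and reverse their signs. This leaves
\begin{equation}\label{Gamma}
\Ga=1+2\eta y+y^2=x^2+b^2,\qquad x\equiv y+\eta,\qquad b\equiv\sqrt{1-\eta^2},\qquad k_0=2b,
\end{equation}
with $0\leq\eta\leq1$. We write $\Ga_\pm=\Ga(\pm a)$, $x_\pm=\eta\pm a$, and $\av{\cdot}$ for the mean over $-a\leq y\leq a$, which is the mean with respect to area. With $Q\equiv\Ga P$ the metric is
\begin{equation}\label{metric}
\dd s^2=\Ga\big(2\dd v\,\dd z-\ep z^2\dd v^2\big)+\frac{\Ga}{Q}\dd y^2+\frac{Q}{\Ga}(\dd\phi+2bz\,\dd v)^2 .
\end{equation}

Maxwell's equations for~\eqref{F} say that $E$ and $B$ do not depend on $\phi$ and that
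\begin{equation}\label{Max}
(\Ga E)'=2bB,\qquad(\Ga B)'=-2bE .
\end{equation}
Hence $E+iB$ is a constant multiple of $(x-ib)^{-2}$. Its mean has modulus $q/R^2$, and a duality rotation makes the mean real and nonnegative. Then
\begin{equation}\label{EB}
E+iB=\frac{q}{R^2}\,\frac{(x_+-ib)(x_--ib)}{(x-ib)^2},\qquad
\varrho=\La+\frac{e^2}{\Ga^2}+\ka\Ga^{\nu-1},\qquad e^2\equiv\frac{\Ga_+\Ga_-\,q^2}{R^4}.
\end{equation}

The trace of~\eqref{E1} and Eq.~\eqref{E2} become
\begin{align}
\label{ODE}-\frac12\Big(\frac{Q'}{\Ga}\Big)'-\frac{Q}{\Ga^2}&=\varrho,\\
\label{eps0}\Ga\cP-\frac{xQ'-Q}{\Ga}&=\ep .
\end{align}
By~\eqref{ODE}, $[(xQ'-Q)/\Ga]'=-2x\varrho$. Also $\Ga\cP=-\La\Ga+e^2/\Ga-\ka\Ga^\nu/\nu$ has derivative $-2x\varrho$. So~\eqref{eps0} merely defines the constant $\ep$, and only the linear equation~\eqref{ODE} remains.

\subsection{Regularity}

The metric is smooth on the sphere if and only if $Q>0$ for $|y|<a$, $Q(\pm a)=0$, and the two slopes $\sigma_\pm\equiv\mp Q'(\pm a)/\Ga_\pm$ have a common positive value $\sigma$, the period of $\phi$ being $4\pi/\sigma$. The area then gives $\sigma=2a/R^2$.

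The homogeneous solutions of~\eqref{ODE} are spanned by $x$ and $1-y^2$. For any such solution $u$,
\begin{equation}\label{Green}
\int_{y_1}^{y_2}u\varrho\,\dd y=\Big[\frac{u'Q-uQ'}{2\Ga}\Big]_{y_1}^{y_2}.
\end{equation}
Suppose $a\geq1$, and take $u=1-y^2$ on $[-1,1]$. The left-hand side is positive, while the right-hand side is $-P(1)-P(-1)\leq0$. Hence
\begin{equation}
0<a<1 .
\end{equation}
On the full interval, Eq.~\eqref{Green} gives $4a\av{u\varrho}=\sigma_+u(a)+\sigma_-u(-a)$. So $\sigma_+=\sigma_-=2a/R^2$ is equivalent to the two conditions
\begin{equation}\label{two}
\av{(1-y^2)\varrho}=\frac{1-a^2}{R^2},\qquad\av{x\varrho}=\frac{\eta}{R^2}.
\end{equation}
Since $(1-y^2)/\Ga^2=(y/\Ga)'$ and $x/\Ga^2=-(1/2\Ga)'$, they read
\begin{align}
\label{area}\frac{1-a^2}{R^2}&=(1+a^2)\frac{q^2}{R^4}+\Big(1-\frac{a^2}{3}\Big)\La+\ka\av{(1-y^2)\Ga^{\nu-1}},\\
\label{force}\frac{\eta}{R^2}&=\eta\Big(\frac{q^2}{R^4}+\La\Big)+\ka\av{x\Ga^{\nu-1}} .
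\end{align}

Conversely, let $0<a<1$, so that $\Ga>0$ on $[-a,a]$, and let these conditions hold. The homogeneous solutions that vanish at $-a$ and at $a$ are
\begin{equation}
u_1=(a+y)\big[1-\eta a+(\eta-a)y\big],\qquad u_2=(a-y)\big[1+\eta a+(\eta+a)y\big].
\end{equation}
At the endpoints the square brackets equal $\Ga_\pm$ or $1-a^2$, so $u_1,u_2>0$ for $|y|<a$. Moreover $(u_1'u_2-u_1u_2')/\Ga=2a(1-a^2)$. The unique solution of~\eqref{ODE} with $Q(\pm a)=0$ is therefore
\begin{equation}\label{Q}
Q(y)=\frac{1}{a(1-a^2)}\bigg[u_2(y)\int_{-a}^{y}u_1\varrho\,\dd y'+u_1(y)\int_{y}^{a}u_2\varrho\,\dd y'\bigg].
\end{equation}
It is positive for $|y|<a$ because $\varrho>0$, and it has the correct slopes by~\eqref{two}.

Finally, Eqs.~\eqref{ODE} and~\eqref{eps0} give
\begin{equation}\label{Qpp}
Q''=-2\ep-4\La\Ga-2\Big(1+\frac1\nu\Big)\ka\Ga^\nu .
\end{equation}
The slopes at the poles give $\av{Q''}=-2(1+a^2)/R^2$, whence
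\begin{equation}\label{eps}
\ep=\frac{1+a^2}{R^2}-2\Big(1+\frac{a^2}{3}\Big)\La-\Big(1+\frac1\nu\Big)\ka\av{\Ga^\nu}.
\end{equation}
Equations~\eqref{area} and~\eqref{eps} also cover the round horizons if we set $a=0$ and $\Ga=1$. We have proved the following.

\result{1}{Let $-1<\om<-1/3$ and $\La\geq0$. Every extreme horizon is either round, or has the near-horizon geometry given by~\eqref{Gamma}, \eqref{metric}, \eqref{Q} and~\eqref{eps}, with the matter fields~\eqref{rho} and~\eqref{EB}, where $0<a<1$, $0\leq\eta\leq1$, $\ka>0$, and~\eqref{area} and~\eqref{force} hold. Conversely, each such set of parameters gives a smooth exact solution of~\eqref{T} and~\eqref{FE}.}

For $a>0$ the metric $\gamma$ never has constant curvature. If it did, $P$ would be quadratic and $Q$ quartic, which contradicts~\eqref{Qpp} for $\nu>1$.

\section{Mirror-symmetric horizons -- Lopsided horizons -- Non-spherical cosmo-black-holes\label{sec4}}

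A horizon with $a>0$ rotates unless $\eta=1$, in which case~\eqref{metric} is a static warped product. If $\eta=0$ it is symmetric under $y\to-y$. If $\eta>0$ the density~\eqref{rho} differs at the two poles, so no symmetry exchanges them, and we call the horizon \emph{lopsided}.

\subsection{Case: $\eta=0$}

Condition~\eqref{force} is empty. For any $a\in(0,1)$, $\ka>0$ and $q^2/R^4\geq0$, Eq.~\eqref{area} determines $R$. There is thus a three-parameter family of rotating horizons for every $\om$ and $\La$. Their quintessence density grows toward the poles. On the horizon of a Newman-Janis metric the density instead falls as $\Ga^{-2}$~\cite{BG}, so those horizons are not in this family.

\subsubsection{The cosmological constant limit $\om=-1$}

Here $\ka$ merges with $\La$, and we recover the extreme Kerr-Newman-de Sitter horizons. The number $a$ is the Kerr parameter divided by the Boyer-Lindquist radius of the horizon.

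\subsubsection{The case $\om=-2/3$}

Equations~\eqref{area}, \eqref{Qpp} and~\eqref{eps} give
\begin{gather}
Q=\frac{(1+a^2)(a^2-y^2)}{R^2}-(a^2-y^2)^2\Big[\frac{\La}{3}+\frac{\ka}{10}(5+2a^2+y^2)\Big],\\
\frac{1-a^2}{R^2}=(1+a^2)\frac{q^2}{R^4}+\Big(1-\frac{a^2}{3}\Big)\La+\Big(1-\frac{a^4}{5}\Big)\ka .
\end{gather}
For $\La=0$ the ultracold members are
\begin{equation}
\ka R^2=\frac{10(1+a^2)}{15+10a^2+3a^4},\qquad
\frac{q^2}{R^2}=\frac{5-15a^2-5a^4-a^6}{(1+a^2)(15+10a^2+3a^4)} .
\end{equation}
These are rotating cosmo-black-holes. The family starts at the spherical solution $R=\sqrt3\,q$ of Refs.~\cite{cold,AA} and ends at a neutral one.

\subsection{Case: $\eta>0$ and $\om\leq-2/3$}

Eliminating $R$ from the right-hand sides of~\eqref{two} gives the condition that the two poles have the same cone angle,
\begin{equation}\label{bal}
\av{V\varrho}=0,\qquad V\equiv(1-a^2)x-\eta(1-y^2)=(1-a^2)y-\eta(a^2-y^2).
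\end{equation}
We show that it cannot hold. We first claim that, for every $s$,
\begin{equation}\label{claim}
\int_{\{\Ga\leq s\}}V\Ga\,\dd y\leq0,\qquad\text{and that}\qquad\av{V\Ga}=-\tfrac45\eta a^4<0,
\end{equation}
where the set is taken inside $[-a,a]$. The second statement is a direct integration.

For the first, note that $V$ is a quadratic with $V(\pm a)=\pm a(1-a^2)$. It changes sign exactly once, from negative to positive. So $\int_{-a}^{y}V\Ga\,\dd y'$ first decreases and then increases, and it is negative at $y=a$. It is therefore negative for all $-a<y\leq a$. This settles the claim when $\{\Ga\leq s\}$ contains $y=-a$.

Otherwise the set is empty or is an interval $|x|\leq t$ with $t<a-\eta<1-\eta\leq b$. Since $V=\eta(x^2-b^2)+(1-a^2-2\eta^2)x$ and $\Ga$ is even in $x$, the integral is then $\eta\int_{-t}^{t}(x^4-b^4)\dd x\leq0$. This proves~\eqref{claim}.

Now for $\nu\leq2$ the function
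\begin{equation}
w(\Ga)\equiv\frac{\varrho}{\Ga}=\frac{\La}{\Ga}+\frac{e^2}{\Ga^3}+\ka\Ga^{\nu-2}
\end{equation}
is positive and nonincreasing. Writing $w(\Ga)=w(\Ga_+)+\int_\Ga^{\Ga_+}|w'(s)|\dd s$, we obtain
\begin{equation}
\int_{-a}^{a}V\varrho\,\dd y=w(\Ga_+)\int_{-a}^{a}V\Ga\,\dd y+\int_{\min\Ga}^{\Ga_+}|w'(s)|\int_{\{\Ga\leq s\}}V\Ga\,\dd y\,\dd s<0 ,
\end{equation}
which contradicts~\eqref{bal}. There is no lopsided horizon in this case.

Section~\ref{sec3} and this argument apply unchanged to $-1/3<\om\leq1/3$, where $\nu\leq-1$. The asymptotically flat range of~\eqref{sph} thus has no lopsided horizons either.

\subsection{Case: $\eta>0$ and $\om>-2/3$}

By~\eqref{area} and~\eqref{force}, the condition~\eqref{bal} is
\begin{equation}\label{I}
\frac{q^2}{R^4}+\frac{\La}{3}=\ka\,I(\eta,a),\qquad I\equiv\frac{\av{V\Ga^{\nu-1}}}{2\eta a^2}.
\end{equation}
Using $\Ga^{\nu-1}=1+2(\nu-1)\eta y+O(y^2)$ we find
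\begin{equation}
I=\frac{\nu-2}{3}+O(a^2).
\end{equation}
So for $\nu>2$ and any $\eta\in(0,1]$, $I$ is positive for small $a$. Take any $\ka>0$ with $\ka I\geq\La/3$. Then~\eqref{I} fixes $q^2/R^4\geq0$, Eq.~\eqref{area} fixes $R$, and Result~1 gives a smooth solution. Together with the previous case this yields:

\result{2}{For each $\La\geq0$, lopsided extreme horizons exist if and only if $\om>-2/3$. They then exist for every $\eta\in(0,1]$, the static case included. For $\om\leq-2/3$ every extreme horizon has an equatorial mirror symmetry, and every non-rotating one is round.}

We describe the new family further for $\La=0$. As $a\to0$ it meets the round solutions at a point that does not depend on $\eta$:
\begin{equation}\label{bif}
\frac{q^2}{R^2}=\frac{\nu-2}{\nu+1}=\frac{4+6\om}{1-3\om},\qquad \ep R^2=1-\frac3\nu=\frac{9\om+5}{2}.
\end{equation}
This point lies on the Nariai branch for $-2/3<\om<-5/9$, at the cosmo-black-hole for $\om=-5/9$, and on the cold branch for $\om>-5/9$.

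As $a\to1$, $V\to-\eta(1-y^2)$ and $I$ becomes negative. Hence $I$ has a first zero $a_*$, and the solutions with $0<a\leq a_*$ join the point~\eqref{bif} to a neutral lopsided horizon. For $\eta=1$ the mean of~\eqref{E2} is $\ep=\av{\Ga\cP}$, which equals $-\ka\av{\Ga^\nu}/\nu<0$ at $a_*$. So there is a static, neutral, non-spherical Nariai solution for every $\om>-2/3$.

For $\om>-5/9$ the static branch starts with $\ep>0$ and ends with $\ep<0$. It therefore contains cold horizons and, by continuity, one with $\ep=0$. This is a static non-spherical cosmo-black-hole.

\subsubsection{The case $\om=-5/9$}

Here everything is polynomial, and~\eqref{I} reads
\begin{equation}
\frac{q^2}{R^4}+\frac{\La}{3}=\ka\Big[\frac13-\Big(\frac25+\frac{4\eta^2}{15}\Big)a^2-\frac37a^4\Big].
\end{equation}
The static neutral solution with $\La=0$ has $a^2=(4\sqrt7-7)/9$ and
\begin{equation}
\dd s^2=x^2\big(2\dd v\,\dd z+|\ep|z^2\dd v^2\big)+\frac{\dd x^2}{P}+P\dd\phi^2,\qquad
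P=|\ep|-\frac{n}{x}-\frac{\ka x^6}{21},
\end{equation}
on $1-a\leq x\leq1+a$. The constants are $|\ep|=\ka\av{x^6}/3$ and $R^{-2}=\ka\av{x^5}$, and $n$ is fixed by $P=0$ at either pole.

\subsection{Fluids of strings}

The medium~\eqref{T} is sometimes read as a fluid of strings~\cite{Let}. This adds the requirement that the timelike 2-planes be tangent to surfaces, which survives the near-horizon limit. Since $[\ell,\partial_z]=K-\ep z\partial_z$, it holds exactly when $K=0$. Under this stricter reading the complete list consists of the round horizons and the static lopsided ones.

\section{Horizon charges and the first law\label{sec5}}

The constant $\ka$ is a local amplitude. As the quintessence charge $c$ of an arbitrary horizon we take
\begin{equation}\label{c}
C=-6\om c\equiv8\pi\bigg[\frac{1}{4\pi}\oint_\Sigma\rho^{\nu/(\nu-1)}\dd A\bigg]^{1-1/\nu}
=\ka R^{2-2/\nu}\av{\Ga^\nu}^{1-1/\nu}.
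\end{equation}
On every sphere of~\eqref{sph} this returns the parameter $c$. For a fluid of strings the integral counts the strings that cross $\Sigma$.

The angular momentum, including its electromagnetic part, is~\cite{ABL,KLrev}
\begin{equation}
J=\frac{1}{16\pi}\oint h(m)\,\dd A+\frac{1}{4\pi}\oint E\,\mathcal{A}(m)\,\dd A .
\end{equation}
Here $m=(2/\sigma)\partial_\phi$ has period $2\pi$, and $\mathcal A=\psi\,\dd\phi$ with $\psi'=B$ and $\psi(\pm a)=0$. We have $K=km$ with $k=2ab/R^2$. If $b=0$ then $h(m)=B=0$ and $J=0$. If $b>0$,
\begin{equation}
kJ=b^2R^2\av{Q/\Ga^2}+2bR^2\av{E\psi}=b^2\big(1-R^2\av{\varrho}\big)+R^2\av{\Ga B^2},
\end{equation}
where we averaged~\eqref{ODE} and integrated by parts using~\eqref{Max}. Equations~\eqref{Max} also give
\begin{equation}
\Ga B^2-b^2(E^2+B^2)=\Big[\frac{\Ga^2EB}{4b}-\frac{e^2x}{2\Ga}\Big]' .
\end{equation}
At $y=\pm a$ we have $\Ga(E+iB)=(q/R^2)(1-a^2\mp2iab)$, so the mean of this derivative is $-b^2q^2/R^4$. Thus, in all cases with $a>0$,
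\begin{equation}\label{J}
J=\frac{bR^2}{2a}\,X,\qquad X\equiv1-\frac{q^2}{R^2}-\La R^2-\ka R^2\av{\Ga^{\nu-1}}.
\end{equation}
In terms of $X$, conditions~\eqref{area} and~\eqref{force} are
\begin{align}
\label{X1}(1-a^2)X&=2a^2\frac{q^2}{R^2}+\frac23a^2\La R^2+\ka R^2\av{(a^2-y^2)\Ga^{\nu-1}},\\
\label{X2}\eta X&=\ka R^2\av{y\Ga^{\nu-1}}.
\end{align}
In particular $X>0$.

All these relations follow from one function, in the spirit of the entropy function of Refs.~\cite{Sen,rot}. Put $\eta=\sin\vartheta$, $b=\cos\vartheta$ and
\begin{equation}\label{G}
\cG=4abJ+(1-a^2)q^2+\Big(1+\frac{a^2}{3}\Big)\La R^4+CR^{2+2/\nu}\av{\Ga^\nu}^{1/\nu}-(1+a^2)R^2 ,
\end{equation}
regarded as a function of the independent variables $(a,\vartheta;R^2,J,q,C,\La)$. To differentiate the means we set $y=at$ with $|t|\leq1$, so that $a\partial_a\Ga=2\eta y+2y^2$ and $\partial_\vartheta\Ga=2by$. By~\eqref{c}, the fourth term equals $\ka R^4\av{\Ga^\nu}$.

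On a horizon, Eq.~\eqref{J} gives $\partial_\vartheta\cG=2bR^2(\ka R^2\av{y\Ga^{\nu-1}}-\eta X)$, which vanishes by~\eqref{X2}. Using~\eqref{J} and~\eqref{X2} again,
\begin{equation}
\cG=\frac a2\,\partial_a\cG=R^2\Big[1-a^2-(1+a^2)\frac{q^2}{R^2}-\Big(1-\frac{a^2}{3}\Big)\La R^2-\ka R^2\av{(1-y^2)\Ga^{\nu-1}}\Big],
\end{equation}
which vanishes by~\eqref{area}. Lastly, $\partial\cG/\partial(R^2)=-\ep R^2$ by~\eqref{eps}. We differentiate $\cG=0$ along any smooth family of horizons, divide by $2R^2$, and introduce the entropy $S=\pi R^2$. The round horizons are included as $a=0$, $J=0$.

\result{3}{Along every smooth family of extreme horizons,
\begin{equation}\label{first}
\frac{\ep}{2\pi}\,\dd S=k\,\dd J+\Phi\,\dd q+\Theta\,\dd c+\frac{\cV}{8\pi}\,\dd\La ,
\end{equation}
where
\begin{equation}
k=\frac{2ab}{R^2},\qquad\Phi=\frac{(1-a^2)q}{R^2},\qquad\Theta c=\oint\Ga\rho\,\dd A,\qquad\cV=\oint\Ga\,\dd A .
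\end{equation}
Moreover $\cG=0$ and~\eqref{eps} give the Smarr formula
\begin{equation}\label{Smarr}
\frac{\ep S}{\pi}=2kJ+\Phi q+(3\om+1)\Theta c-\frac{\cV\La}{4\pi}.
\end{equation}}

Laws of this type are known for near-horizon geometries of Lagrangian theories~\cite{HSS}. No Lagrangian for the quintessence was needed here. The weight $3\om+1$ in~\eqref{Smarr} is the one found for static non-extreme holes in Ref.~\cite{AA}.

\section{Horizons of given charges: cold versus Nariai\label{sec6}}

\subsection{Case: $\om\leq-2/3$}

Fix $q$, $c$ and $\La$. By Result~2 a horizon is round or has $\eta=0$. Eliminating $\ka$ by~\eqref{c}, we write~\eqref{area} as $Y(R,a)=1$, where
\begin{equation}\label{Y}
Y=\frac{1+a^2}{1-a^2}\,\frac{q^2}{R^2}+\frac{1-a^2/3}{1-a^2}\,\La R^2+\chi(a)\,CR^{2/\nu},\qquad
\chi=\frac{\av{(1-y^2)\Ga^{\nu-1}}}{(1-a^2)\av{\Ga^\nu}^{1-1/\nu}} .
\end{equation}
With $\Ga=1+y^2$ and $y=at$,
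\begin{equation}
\chi=\int_0^1\frac{1-a^4t^4}{1-a^4}\Big(\frac{1+a^2}{1+a^2t^2}\Big)^{2-\nu}\dd t\;
\bigg[\int_0^1\Big(\frac{1+a^2t^2}{1+a^2}\Big)^{\nu}\dd t\bigg]^{-(1-1/\nu)} .
\end{equation}
For $1<\nu\leq2$ each factor is nondecreasing in $a$, and $(1-a^4t^4)/(1-a^4)$ has a positive derivative. So $\chi'>0$ on $(0,1)$, with $\chi(0)=1$ and $\chi\to\infty$ as $a\to1$.

It follows that $Y$ increases strictly from $1-f_0(R)$ to infinity. The equation $Y=1$ has a root $a\in[0,1)$ if and only if $f_0(R)\geq0$. The root is unique, it is zero exactly when $f_0(R)=0$, and it is a smooth function $a(R)$ on $R_-<R<R_+$.

Next, solve $\cG=0$ at $\eta=0$ for $J$:
\begin{equation}
\cJ(R,a)=\frac{1}{4a}\Big[(1+a^2)R^2-(1-a^2)q^2-\Big(1+\frac{a^2}{3}\Big)\La R^4-CR^{2+2/\nu}\av{\Ga^\nu}^{1/\nu}\Big].
\end{equation}
Its derivative is $\partial_a\cJ=(1-a^2)R^2(Y-1)/(4a^2)$. So the angular momentum of the horizon of radius $R$ is
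\begin{equation}\label{min}
J(R)=\min_{0<a<1}\cJ(R,a),\qquad R_-<R<R_+ .
\end{equation}
Each $\cJ(\cdot,a)$ is strictly concave in $S=\pi R^2$, and the minimum is attained. Hence $J$ is strictly concave in $S$.

We know that $J>0$ by~\eqref{X1}. Also $\cJ(R_\pm,a)=O(a)$ as $a\to0$, so~\eqref{min} shows that $J\to0$ at both ends. Thus $J$ rises to a single maximum $J_{\max}$ and falls back to zero. By~\eqref{first}, $\ep$ has the sign of $\dd J/\dd S$. We conclude:

\result{4}{Let $-1<\om\leq-2/3$, $\La\geq0$ and $c>0$. An extreme horizon with area $4\pi R^2$ and charges $(q,c)$ exists if and only if
\begin{equation}
\frac{q^2}{R^2}+\La R^2-\frac{6\om c}{R^{3\om+1}}\leq1 .
\end{equation}
It is unique, and it is round exactly when equality holds. In particular $R_-\leq R\leq R_+$ and $q\leq q_H$, with $q=q_H$ only for the spherical cosmo-black-hole. For $q<q_H$ there are exactly two extreme horizons for each $0<J<J_{\max}$, one cold and one of Nariai type. There is exactly one for $J=J_{\max}$, which is ultracold, and none for $J>J_{\max}$.}

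\subsection{Case: $\om>-2/3$}

The uniqueness fails throughout this range. For a lopsided horizon with $0<\eta<1$ and small $a$, Eqs.~\eqref{c}, \eqref{J} and~\eqref{X2} give
\begin{equation}
\frac{f_0(R)}{\ka R^2}=\frac{\av{y\Ga^{\nu-1}}}{\eta}+\av{\Ga^{\nu-1}}-\av{\Ga^\nu}^{1-1/\nu}=\frac23(\nu-1)b^2a^2+O(a^4)>0 .
\end{equation}
For any $\nu>1$ the function $Y$ runs continuously from $1-f_0(R)$ to infinity. So there is also a mirror-symmetric horizon with the same $R$, $q$, $c$ and $\La$.

The bound $q\leq q_H$ fails near $\om=-1/3$. Take $\La=0$ and $\eta=0$, and fix $a$. Comparing $Y=1$ with~\eqref{f0} and~\eqref{qH}, the largest charge obtained by varying $R$ is given by
\begin{equation}
\frac{q^2}{q_H^2}=\frac{1-a^2}{1+a^2}\,\chi^{-\nu},\qquad\chi^\nu=\tau^\nu\,\av{(\Ga/\Ga_+)^\nu}.
\end{equation}
Here $\tau$ is the mean, with weight $\Ga^\nu$, of $(1-y^2)\Ga_+/[(1-a^2)\Ga]$, a smooth function equal to $1$ at the poles. As $\nu\to\infty$ the weight concentrates exponentially within a distance $O(1/\nu)$ of the poles. Laplace's method gives $\tau=1+O(1/\nu)$ and $\av{(\Ga/\Ga_+)^\nu}=O(1/\nu)$. Hence $q/q_H$ grows at least as $\sqrt\nu$. Rotation then allows an extreme horizon to hold arbitrarily many times the charge of the spherical cosmo-black-hole with the same $c$.

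\section{Conclusion\label{sec7}}

We have found all extreme horizons of Einstein-Maxwell theory with $\La\geq0$ and Kiselev's quintessence, for $-1<\om<-1/3$ and without any symmetry assumption on the cross-section. They are
\begin{description}
\item (1) the round horizons of Ref.~\cite{AA};
\item (2) rotating horizons with a mirror symmetry, which exist for every $\om$;
\item (3) lopsided horizons, static or rotating, which exist if and only if $\om>-2/3$.
\end{description}
All of them obey the first law~\eqref{first} and the Smarr formula~\eqref{Smarr}.

For $\om\leq-2/3$ the picture is that of the Kerr-Newman-de Sitter family. At fixed charges a single arc of horizons joins the spherical cold solution to the spherical Nariai solution through one rotating ultracold horizon. For $\om>-2/3$ the area and the charges no longer determine the horizon, and even a static horizon need not be round.

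Our results concern horizons and their near-horizon geometries. They restrict any extreme black hole of the theory, but we have not shown that the new horizons occur in spacetimes with the asymptotics of~\eqref{sph}. Their stability, and the enthalpy of rotating non-extreme holes with the exact equation of state, also remain to be studied.

\end{document}
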